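\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\inr}[1]{\left\langle #1 \right\rangle}
\newcommand{\proj}{\mathrm{proj}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\begin{document}

\title[A martingale proof of almost Gaussian distortion]{A martingale proof of the almost Gaussian distortion of random embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be an $m\times n$ matrix whose columns are independent copies of $X/\sqrt m$, where $X$ is symmetric and isotropic, lies in a thin shell, and has marginals with $\psi_\alpha$ moment growth up to order $\log n$. Bartl and Mendelson proved that $A$ distorts any $T\subset\R^n$ no more than a Gaussian matrix does, up to a logarithmic factor and the width of the shell. We give a short proof of their theorem, based on a single estimate for a truncated martingale. The proof also lowers the power of the logarithm from $2/\alpha$ to $1/\alpha-1/2$ in the linear term and to $2/\alpha-1$ in the quadratic one. In particular, the logarithm disappears when $\alpha=2$.
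\end{abstract}

\maketitle

\section{Introduction}

Since the work of Johnson and Lindenstrauss \cite{JL}, random matrices have been a standard way of mapping a set into a space of low dimension while nearly keeping its Euclidean geometry. This note concerns matrices with independent \emph{columns}. Let $X\in\R^m$ be a symmetric random vector that is isotropic, meaning that $\E\inr{X,x}^2=\|x\|_2^2$ for all $x\in\R^m$. Let $X_1,\dots,X_n$ be independent copies of $X$, and put
\[
A=\frac1{\sqrt m}(X_1,\dots,X_n)\colon\R^n\to\R^m .
\]
The \emph{distortion} of a bounded set $T\subset\R^n$ is $\sup_{t\in T}|\|At\|_2^2-\|t\|_2^2|$.

The natural point of comparison is the Gaussian matrix. With $G$ a standard Gaussian vector in $\R^n$, write
\[
d_T=\sup_{t\in T}\|t\|_2,\qquad
\ell_*(T)=\E\sup_{t\in T}|\inr{G,t}|,\qquad
k_*(T)=\Big(\frac{\ell_*(T)}{d_T}\Big)^2
\]
for the radius, the mean-width and the critical dimension of $T$. If $X$ is Gaussian, the distortion is typically at most a constant multiple of $d_T\ell_*(T)/\sqrt m+\ell_*^2(T)/m$; see, for example, \cite{LMPV}. For a general $X$, testing on $T=\{e_1,\dots,e_n\}$ shows that the lengths of the columns must concentrate. Bartl and Mendelson \cite{BM} found that little more is needed.

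\begin{definition}[\cite{BM}]\label{def:suitable}
A symmetric, isotropic $X$ is \emph{suitable} with constants $\delta\in[0,1]$, $\gamma\in(0,1)$, $\alpha\in(0,2]$, $R$ and $L$ if
\begin{enumerate}
\item the event $\Omega_0=\big\{\max_{i\le n}\big|\|X_i\|_2^2/m-1\big|\le\delta\big\}$ has probability at least $1-\gamma$;
\item $\|\inr{X,x}\|_{L_p}\le Lp^{1/\alpha}\|x\|_2$ whenever $x\in\R^m$ and $2\le p\le R\log n$.
\end{enumerate}
\end{definition}

Their main result \cite[Theorem 1.5]{BM} says that if $\beta\ge1$, $X$ is suitable with $R=R(\beta)$, and $k_*(T)\ge\log n$, then with probability at least $1-\gamma-2\exp(-c_0k_*(T))-n^{-\beta}$ the distortion of $T$ does not exceed
\begin{equation}\label{eq:BM}
2\delta d_T^2+c(L,\alpha,\beta)\Big(d_T\frac{\ell_*(T)}{\sqrt m}+\frac{\ell_*^2(T)}{m}\Big)\log^{2/\alpha}\Big(\frac{en}{k_*(T)}\Big).
\end{equation}

Shorter arguments are known under stronger assumptions or for special sets. Plan and Vershynin \cite{PV} obtained a bound with no logarithm for subgaussian columns of a fixed length. Diao, Hu, Ulyanov and Wang \cite{DHUW} treated $\psi_\alpha$ columns of a fixed length, but their bound involves Talagrand's functional $\gamma_\alpha(T)$, which for $\alpha<2$ can exceed $\ell_*(T)$ by a power of $n$. The set of sparse vectors was studied earlier in \cite{ALPT,GLPT}. None of these results contains \eqref{eq:BM}, and we know of no proof of it other than the original one.

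Our aim is to give a short proof of the following stronger statement.

\begin{theorem}\label{thm:main}
Let $\beta\ge1$ and let $X$ be suitable with constants $\delta,\gamma,\alpha$, $R=155\beta$ and $L$. For a bounded set $T\subset\R^n$ with $d_T>0$, put
\[
\lambda=\max\{k_*(T),\log n\}
\qquad\text{and}\qquad
\Lambda=\log^{\frac1\alpha-\frac12}\Big(\frac{en}{\lambda}\Big).
\]
Then, with probability at least $1-\gamma-n^{-\beta}$,
\begin{equation}\label{eq:main}
\sup_{t\in T}\big|\|At\|_2^2-\|t\|_2^2\big|
\le\delta d_T^2+c(L,\alpha,\beta)\,d_T^2\Big(\Lambda\sqrt{\frac\lambda m}+\Lambda^2\frac\lambda m\Big).
\end{equation}
\end{theorem}

Note that $\lambda\le n$, because $\ell_*(T)\le d_T\E\|G\|_2\le d_T\sqrt n$. If $k_*(T)\ge\log n$, the right-hand side of \eqref{eq:main} equals
\[
\delta d_T^2+c(L,\alpha,\beta)\Big(\Lambda\, d_T\frac{\ell_*(T)}{\sqrt m}+\Lambda^2\,\frac{\ell_*^2(T)}{m}\Big),
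\]
and $\Lambda\le\Lambda^2\le\log^{2/\alpha}(en/k_*(T))$. Hence Theorem \ref{thm:main} implies \eqref{eq:BM}. For $\alpha=2$ one has $\Lambda=1$. For a log-concave $X$, Borell's lemma allows $\alpha=1$, and then $\Lambda=\sqrt{\log(en/\lambda)}$.

\subsection{Example: the power of the logarithm}

The exponent in the definition of $\Lambda$ cannot be decreased. To see this, let $n$ be large and $m=\lfloor\log^{2/\alpha}n\rfloor$. With probability $1-n^{-1/2}$ draw $X$ uniformly from $\{-1,1\}^m$, and otherwise draw it uniformly from $\{\pm\sqrt m e_1,\dots,\pm\sqrt m e_m\}$. This vector is symmetric and isotropic, and $\|X\|_2^2=m$. By Khintchine's inequality, for $x\in S^{m-1}$ and all $p\ge2$,
\[
\|\inr{X,x}\|_{L_p}\le\sqrt p+n^{-1/(2p)}\log^{1/\alpha}n\le L(\alpha)p^{1/\alpha}.
\]
Thus $X$ is suitable with $\delta=0$, $\gamma=1/2$ and any $R$.

With probability tending to one, more than $2m$ columns are of the second kind, so two of them coincide. The distortion of $T=\{(e_i-e_j)/\sqrt2: i\ne j\}$ is then at least $1$. For this set $d_T=1$ and $\lambda$ is of order $\log n$. If $\Lambda$ were replaced by $\log^\kappa(en/\lambda)$ with $\kappa<1/\alpha-1/2$, the right-hand side of \eqref{eq:main} would tend to zero.

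\subsection{Highlights of the argument}

The object we study is the \emph{triangular} half of the Gram matrix,
\[
Q(u,v)=\sum_{j<i}u_jv_i\inr{Ae_j,Ae_i}
=\sum_{i=1}^n v_i\Big\langle Ae_i,\sum_{j<i}u_jAe_j\Big\rangle .
\]
It determines the off-diagonal part of $A^*A$:
\begin{equation}\label{eq:H}
H(u,v):=Q(u,v)+Q(v,u)=\inr{Au,Av}-\sum_{i=1}^nu_iv_i\|Ae_i\|_2^2 .
\end{equation}
On $\Omega_0$ the distortion is at most $\delta d_T^2+\sup_{t\in T}|H(t,t)|$, so it suffices to control $Q$.

When the columns are revealed from left to right, $Q(u,v)$ is the final value of a martingale. Its increments are subgaussian once a few exceptional indices are removed, and the removed part is $Q(u,v')$ for a sparse vector $v'$. Thus $v$ may be exchanged for a sparse vector at a small cost. Revealing the columns from right to left does the same for $u$. Consequently, the maximum of $|Q|$ on a set of size $\exp(c2^s)$ is controlled by its maximum on a net of sparse vectors of size $\exp(c2^{s-1})$. Induction on $s$ gives a bound for arbitrary finite sets (Section \ref{sec:finite}), and the majorizing measure theorem extends it to $T$ (Section \ref{sec:general}).

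The proof in \cite{BM} has two separate parts. One estimates the action of $A$ on sparse vectors, using ideas of Mendelson and Paouris \cite{MP}. The other passes to general sets by multiplying the columns by random signs, following Mendelson \cite{M}; see also \cite{KW,ORS}. Both parts rely on decoupling, and the second needs moment bounds for a Bernoulli chaos and two chaining arguments. Here one induction treats sparse and non-sparse vectors together, and no decoupling, random signs or chaos estimates are needed. The only outside facts used are the volumetric bound on nets and the majorizing measure theorem, both of which are also used in \cite{BM}.

Several ingredients are borrowed. Counting large coordinates by a binomial estimate, lowering the sparsity in dyadic steps, and bounding $\|Au\|_2$ by the quantity being estimated all appear in \cite{BM}, and related devices are used in \cite{ALPT,MP,GLPT,PV}. Starting the chain at the critical dimension and applying the Cauchy--Schwarz inequality at its fine scales also follow \cite{BM}. Viewing an off-diagonal quadratic form as a martingale is classical, and Li \cite{Li} used this for a sequential Johnson--Lindenstrauss lemma. The exponential supermartingale below is a standard one, see \cite{dlP}. What we add is the two-sided truncation of $Q$ and the recursion it produces.

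\subsection{Notation}

The letters $c,c_1,\dots$ stand for positive constants, which are absolute unless a dependence is indicated. Logarithms are natural, and $B_2^n$ is the Euclidean unit ball. For $J\subset\{1,\dots,n\}$, write $\proj_Jx=\sum_{i\in J}x_ie_i$. An \emph{interval} is a possibly empty set of consecutive elements of $\{1,\dots,n\}$, and
\[
M(u)=\max_{I\text{ an interval}}\|A\,\proj_Iu\|_2 .
\]
If $n=1$ then $H=0$ and there is nothing to prove, so we assume that $n\ge2$. From now on $X$ and $\beta$ are as in Theorem \ref{thm:main}.

\section{The triangular form on finite sets}\label{sec:finite}

Let $b=30\beta$, and let $s_0\ge0$ be the integer for which $2^{s_0}\le\log(en)<2^{s_0+1}$. For integers $s\ge s_0$ define
\[
q_s=2\log\Big(e\max\Big\{1,\frac n{2^s}\Big\}\Big),\qquad
k_s=\frac{2^s}{q_s},\qquad
K_s=eL\big((b+1)q_s\big)^{\frac1\alpha-\frac12},\qquad
\sigma_s=K_s\sqrt{\frac{b2^s}{m}} .
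\]
Here $k_s$ will be the number of exceptional indices allowed at level $s$, and $K_s$ the subgaussian constant of the remaining increments. This section is devoted to the next theorem.

\begin{theorem}\label{thm:finite}
For each $s\ge s_0$ let $V_s\subset B_2^n$ satisfy $|V_s|\le\exp(2^{s+1})$. With probability at least $1-\gamma-n^{-\beta}$, the event $\Omega_0$ occurs and
\[
|Q(u,v)|\le c(\alpha)(\sigma_s+\sigma_s^2)
\qquad\text{for all } s\ge s_0\text{ and }u,v\in V_{s_0}\cup\dots\cup V_s .
\]
\end{theorem}

We will use the following properties of the parameters:
\begin{equation}\label{eq:param}
2\le q_s\le5\log n,\qquad
\frac{en}{k_s}\le e^{q_s},\qquad
k_{s_0}<1,\qquad
q_r\le(1+s-r)q_s\ \text{ for } r\le s .
\end{equation}
The first holds because $n\ge2$. For the second, multiply $en/2^s\le e^{q_s/2}$ by $q_s\le e^{q_s/2}$. For the third, put $x=\log(en)$ and note that $q_{s_0}\ge2(x-\log x)>x\ge2^{s_0}$. The last follows from $q_r\le q_s+2(s-r)\log 2$.

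\subsection{A martingale argument}

\begin{lemma}\label{lem:mart}
Fix $s\ge s_0$, $u,v\in B_2^n$ and $\eta>0$. Each of the following statements holds with probability at least $1-3\exp(-b2^s)$.
\begin{enumerate}
\item There is a set $J$ with $|J|\le k_s$ and $|Q(u,v)-Q(u,\proj_Jv)|\le\eta+2\sigma_s^2M(u)^2/\eta$.
\item There is a set $J$ with $|J|\le k_s$ and $|Q(u,v)-Q(\proj_Ju,v)|\le\eta+2\sigma_s^2M(v)^2/\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Reversing the order of the columns and of the coordinates interchanges the two arguments of $Q$ and maps intervals to intervals. It is therefore enough to prove (1).

\emph{Step 1: one marginal.}
Set $p=(b+1)q_s$, so that $2\le p\le R\log n$ by \eqref{eq:param}, and set $\tau=eLp^{1/\alpha}=K_s\sqrt p$. For $z\in S^{m-1}$ let $\xi=\inr{X,z}$ and $\bar\xi=\xi\mathbf 1_{\{|\xi|\le\tau\}}$. We claim that
\begin{equation}\label{eq:marginal}
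\P(|\xi|>\tau)\le e^{-p}
\qquad\text{and}\qquad
\E e^{\mu\bar\xi}\le e^{2\mu^2K_s^2}\quad\text{for all }\mu\in\R .
\end{equation}
The first bound is Markov's inequality for the $p$-th moment. For the second, observe that $\|\bar\xi\|_{L_\rho}\le K_s\sqrt\rho$ for every $\rho\ge2$. Indeed, if $\rho\le p$ then $\|\bar\xi\|_{L_\rho}\le L\rho^{1/\alpha}\le K_s\sqrt\rho$ because $\alpha\le2$, and if $\rho>p$ then $|\bar\xi|\le\tau\le K_s\sqrt\rho$. As $\bar\xi$ is symmetric and $(2j)!\ge j!\,j^j$,
\[
\E e^{\mu\bar\xi}\le1+\sum_{j\ge1}\frac{(2j\mu^2K_s^2)^j}{(2j)!}\le e^{2\mu^2K_s^2}.
\]

\emph{Step 2: the exceptional indices.}
Let $S_i=\sum_{j<i}u_jAe_j$ and $\xi_i=\inr{X_i,S_i/\|S_i\|_2}$, with $\xi_i=0$ if $S_i=0$. Since $S_i$ depends only on $X_1,\dots,X_{i-1}$, the bounds \eqref{eq:marginal} hold for $\xi_i$ conditionally on these vectors. Define
\[
J=\{i:|\xi_i|>\tau\}.
\]
By successive conditioning, $J$ contains a given set of $h$ indices with probability at most $e^{-ph}$. Taking $h=\lfloor k_s\rfloor+1$ and using \eqref{eq:param},
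\[
\P(|J|>k_s)\le\binom nh e^{-ph}\le\Big(\frac{en}{k_s}\Big)^he^{-ph}\le e^{-bq_sh}\le e^{-b2^s}.
\]

\emph{Step 3: the remaining indices.}
Put
\[
D=Q(u,v)-Q(u,\proj_Jv)=\sum_{i=1}^n\frac{v_i\|S_i\|_2}{\sqrt m}\,\bar\xi_i,
\qquad
W=\sum_{i=1}^nv_i^2\|S_i\|_2^2\le M(u)^2 .
\]
Integrating out $X_n,X_{n-1},\dots,X_1$ in turn, \eqref{eq:marginal} gives
\[
\E\exp\big(\mu D-2\mu^2K_s^2W/m\big)\le1\qquad\text{for all }\mu\in\R .
\]
Apply Markov's inequality with $\mu=\pm b2^s/\eta$. With probability at least $1-2e^{-b2^s}$,
\[
|D|\le\frac{b2^s}{|\mu|}+\frac{2|\mu|K_s^2W}{m}=\eta+\frac{2\sigma_s^2W}{\eta}.
\]
Together with Step 2, this proves (1).
\end{proof}

\subsection{Proof of Theorem \ref{thm:finite}}

\emph{Step 1: enlarging the sets.}
By the volumetric estimate, the unit ball of a $d$-dimensional Euclidean space contains a $1/10$-net with at most $21^d$ points. Choose such a net in every coordinate subspace of dimension $\min\{n,\lfloor k_s\rfloor\}$, and let $N_s\subset B_2^n$ be their union. The norm of a linear functional on such a subspace is at most its maximal absolute value on the net plus a tenth of that norm. Hence, for every linear functional $f$ on $\R^n$,
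\begin{equation}\label{eq:net}
|f(\proj_Jx)|\le\frac{10}9\max_{w\in N_s}|f(w)|
\qquad\text{whenever }x\in B_2^n\text{ and }|J|\le k_s .
\end{equation}
If $k_s\le n$ there are at most $(en/k_s)^{k_s}\le e^{2^s}$ subspaces, and otherwise there is just one. Since $k_s\le2^s/2$, it follows that $|N_s|\le\exp(3\cdot2^s)$. Also, $N_{s_0}=\{0\}$ because $k_{s_0}<1$.

Set $F_{s_0-1}=\{0\}$ and, for $s\ge s_0$,
\[
F_s=F_{s-1}\cup\{\proj_Ix:\ x\in V_s\cup N_{s+1},\ I\text{ an interval}\}.
\]
These subsets of $B_2^n$ increase with $s$, are closed under restriction to intervals, and satisfy $V_s\subset F_s$ and $N_s\subset F_{s-1}$. There are at most $n^2\le\exp(4\cdot2^s)$ intervals, so $|F_s|\le|F_{s-1}|+2\exp(10\cdot2^s)$. By induction, $|F_s|\le\exp(11\cdot2^s)$. We will bound
\[
Z_s=\max_{u,v\in F_s}|Q(u,v)| .
\]

\emph{Step 2: the good event.}
Apply both parts of Lemma \ref{lem:mart} to every $s\ge s_0$ and every $u,v\in F_s$, with $\eta=240(\sigma_s+\sigma_s^2)$. The probability that any of these statements fails is at most
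\[
\sum_{s\ge s_0}6e^{(22-b)2^s}\le12e^{-8\beta2^{s_0}}\le12(en)^{-4\beta}\le n^{-\beta}.
\]
Suppose that none fails and that $\Omega_0$ occurs. Then $\|Ae_i\|_2^2\le2$ for all $i$, and \eqref{eq:H} shows that $\|Ax\|_2^2\le2+2Z_s$ for $x\in F_s$. As $F_s$ is closed under restriction to intervals, $M(x)^2\le2+2Z_s$ as well. Since $4\sigma_s^2/\eta\le\min\{\sigma_s,1\}/60$, the errors in Lemma \ref{lem:mart} at level $s$ are all at most
\[
\eps_s:=241(\sigma_s+\sigma_s^2)+\frac{Z_s}{60}.
\]

\emph{Step 3: the recursion.}
Let $u,v\in F_s$. Part (1) of the lemma and \eqref{eq:net} give
\[
|Q(u,v)|\le\eps_s+\frac{10}9\max_{w\in N_s}|Q(u,w)| .
\]
Each $w\in N_s$ lies in $F_{s-1}\subset F_s$, so part (2) and \eqref{eq:net} give
\[
|Q(u,w)|\le\eps_s+\frac{10}9\max_{w'\in N_s}|Q(w',w)|\le\eps_s+\frac{10}9Z_{s-1}.
\]
Therefore $Z_s\le3\eps_s+\frac54Z_{s-1}$. Moving the term $Z_s/20$ to the left-hand side, we obtain
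\[
Z_s\le\frac43Z_{s-1}+800(\sigma_s+\sigma_s^2),\qquad Z_{s_0-1}=0 .
\]
By the last inequality in \eqref{eq:param}, for $0\le j\le s-s_0$,
\[
\sigma_{s-j}+\sigma_{s-j}^2\le2^{-j/2}(1+j)^{2/\alpha}(\sigma_s+\sigma_s^2).
\]
Iterating the recursion yields
\[
Z_s\le800(\sigma_s+\sigma_s^2)\sum_{j\ge0}\Big(\frac{4}{3\sqrt2}\Big)^j(1+j)^{2/\alpha},
\]
and the series converges because $4<3\sqrt2$. \qed

\section{From finite sets to arbitrary sets}\label{sec:general}

Fix $T$, $\lambda$ and $\Lambda$ as in Theorem \ref{thm:main}. Let $s_1$ be the smallest integer with $2^{s_1}\ge\lambda+1$. Since $\lambda\ge\log n\ge\log2$, we have $s_1\ge s_0$ and $2^{s_1}\le5\lambda$.

\subsection{Preliminaries on chaining}

We use Talagrand's majorizing measure theorem \cite[Theorem 2.4.1]{T} in the following form. For every bounded nonempty $T\subset\R^n$ there are sets $T_s\subset T$ with $|T_s|\le2^{2^s}$ such that
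\begin{equation}\label{eq:mm}
\sup_{t\in T}\sum_{s\ge0}2^{s/2}\|t-\pi_st\|_2\le c\,\ell_*(T),
\end{equation}
where $\pi_st$ is a point of $T_s$ nearest to $t$.

\begin{lemma}\label{lem:decomp}
There are sets $V_s\subset B_2^n$, $s\ge s_1$, with $|V_s|\le\exp(2^{s+1})$, such that every $t\in T$ can be written as
\[
t=\sum_{s\ge s_1}a_su_s,\qquad\text{where }u_s\in V_s,\quad a_s\ge0\quad\text{and}\quad\sum_{s\ge s_1}2^{s/2}a_s\le c_12^{s_1/2}d_T .
\]
\end{lemma}

\begin{proof}
Expand $t=\pi_{s_1}t+\sum_{s>s_1}(\pi_st-\pi_{s-1}t)$. Let $a_s$ be the norm of the term with index $s$, and let $u_s$ be that term divided by $a_s$, or $0$ if $a_s=0$. As $t$ ranges over $T$, the vectors $u_s$ form a set $V_s$ with at most $|T_s||T_{s-1}|\le\exp(2^{s+1})$ elements. By \eqref{eq:mm} and the triangle inequality,
\[
\sum_{s\ge s_1}2^{s/2}a_s\le2^{s_1/2}d_T+3c\,\ell_*(T).
\]
Finally, $\ell_*(T)=d_T\sqrt{k_*(T)}\le2^{s_1/2}d_T$.
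\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Apply Theorem \ref{thm:finite} to the sets of Lemma \ref{lem:decomp}, with $V_s=\emptyset$ for $s_0\le s<s_1$, and work on the event it provides. For $s\ge s_1$ we have $q_s\le2\log(en/\lambda)$. Hence there is $c_2=c_2(L,\alpha,\beta)$ such that, with $\theta_s=c_2\Lambda\sqrt{2^s/m}$,
\begin{equation}\label{eq:level}
|H(u,v)|\le\theta_s+\theta_s^2\qquad\text{for }u\in V_r,\ v\in V_s,\ s_1\le r\le s .
\end{equation}

We claim that for the same $u$ and $v$,
\begin{equation}\label{eq:product}
|H(u,v)|\le6\theta_s(1+\theta_r).
\end{equation}
If $\theta_s\le1$, this is immediate from \eqref{eq:level}. Suppose that $\theta_s>1$. By \eqref{eq:H} and \eqref{eq:level} at level $r$,
\[
\|Au\|_2^2\le2+\theta_r+\theta_r^2\le2(1+\theta_r)^2,
\]
and likewise $\|Av\|_2^2\le2(1+\theta_s)^2\le8\theta_s^2$. Using \eqref{eq:H} again,
\[
|H(u,v)|\le\|Au\|_2\|Av\|_2+2\le4\theta_s(1+\theta_r)+2,
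\]
which proves \eqref{eq:product}.

Since $\theta_r\ge\theta_{s_1}$ and $H$ is symmetric, \eqref{eq:product} shows that $|H(u,v)|\le6(1+\theta_{s_1}^{-1})\theta_r\theta_s$ for all $r,s\ge s_1$, $u\in V_r$ and $v\in V_s$. Now write $t\in T$ as in Lemma \ref{lem:decomp}. By bilinearity,
\[
|H(t,t)|\le6(1+\theta_{s_1}^{-1})\Big(\sum_{s\ge s_1}a_s\theta_s\Big)^2\le6c_1^2d_T^2(\theta_{s_1}+\theta_{s_1}^2).
\]
On $\Omega_0$, \eqref{eq:H} gives $|\|At\|_2^2-\|t\|_2^2|\le\delta d_T^2+|H(t,t)|$. As $\theta_{s_1}\le c_2\Lambda\sqrt{5\lambda/m}$, the estimate \eqref{eq:main} follows. \qed

\begin{thebibliography}{99}

\bibitem{ALPT}
R.~Adamczak, A.~E. Litvak, A.~Pajor and N.~Tomczak-Jaegermann.
Restricted isometry property of matrices with independent columns and neighborly polytopes by random sampling.
\emph{Constr. Approx.} 34 (2011), 61--88.

\bibitem{BM}
D.~Bartl and S.~Mendelson.
Random embeddings with an almost Gaussian distortion.
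\emph{Adv. Math.} 400 (2022); arXiv:2106.15173.

\bibitem{dlP}
V.~H. de la Pe\~na.
A general class of exponential inequalities for martingales and ratios.
\emph{Ann. Probab.} 27 (1999), 537--564.

\bibitem{DHUW}
T.~Diao, X.~Hu, V.~V. Ulyanov and H.~Wang.
Uniform concentration for $\alpha$-subexponential random operators.
arXiv:2603.09487, 2026.

\bibitem{GLPT}
O.~Gu\'edon, A.~E. Litvak, A.~Pajor and N.~Tomczak-Jaegermann.
On the interval of fluctuation of the singular values of random matrices.
\emph{J. Eur. Math. Soc.} 19 (2017), 1469--1505.

\bibitem{JL}
W.~B. Johnson and J.~Lindenstrauss.
Extensions of Lipschitz mappings into a Hilbert space.
\emph{Contemp. Math.} 26 (1984), 189--206.

\bibitem{KW}
F.~Krahmer and R.~Ward.
New and improved Johnson--Lindenstrauss embeddings via the restricted isometry property.
\emph{SIAM J. Math. Anal.} 43 (2011), 1269--1281.

\bibitem{Li}
Y.~Li.
Probability tools for sequential random projection.
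Preprint, 2024.

\bibitem{LMPV}
C.~Liaw, A.~Mehrabian, Y.~Plan and R.~Vershynin.
A simple tool for bounding the deviation of random matrices on geometric sets.
arXiv:1603.00897, 2016.

\bibitem{M}
S.~Mendelson.
Column randomization and almost-isometric embeddings.
arXiv:2103.05237, 2021.

\bibitem{MP}
S.~Mendelson and G.~Paouris.
On the singular values of random matrices.
\emph{J. Eur. Math. Soc.} 16 (2014), 823--834.

\bibitem{ORS}
S.~Oymak, B.~Recht and M.~Soltanolkotabi.
Isometric sketching of any set via the restricted isometry property.
arXiv:1506.03521, 2015.

\bibitem{PV}
Y.~Plan and R.~Vershynin.
Random matrices acting on sets: independent columns.
arXiv:2502.16827, 2025.

\bibitem{T}
M.~Talagrand.
\emph{Upper and Lower Bounds for Stochastic Processes}.
Springer, 2014.

\end{thebibliography}

\end{document}
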